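\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}
\newcommand{\X}{\mathfrak X}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ou}{\omega_1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Spaces with few non strictly singular operators]{A short proof of the Argyros--Lopez-Abad--Todorcevic theorem on spaces with few non strictly singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Gowers--Maurey space \cite{GM} is reflexive and contains no unconditional basic sequence. Its definition depends on separability, because finite sequences of functionals are coded injectively by integers, in the manner of Maurey and Rosenthal \cite{MR}. Argyros, Lopez-Abad and Todorcevic \cite{ALT} overcame this obstacle and obtained a reflexive space with a basis of length $\ou$ and no unconditional basic sequence. A long basis brings with it many projections. They showed that, modulo strictly singular operators, these projections generate all operators from a subspace into the space, and that the resulting quotient is the dual of a James-like space. The purpose of this paper is to give a short proof of their theorem.

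All spaces are real, and \emph{subspace} means closed infinite dimensional subspace. We write $\mathcal L$ and $\mathcal S$ for the bounded and the strictly singular operators. Suppose that $X$ is the closed span of a transfinite block sequence $(x_\alpha)_{\alpha<\gamma}$. An operator $D\in\mathcal L(X)$ is \emph{step diagonal} if $Dx_\alpha=t_\alpha x_\alpha$, where $t_{\alpha+1}=t_\alpha$ for all $\alpha$. These operators form an algebra $\mathcal D(X)$. Let $\Lambda(\gamma)$ consist of $0$ and the limit ordinals below $\gamma$. The space $J_{T_0}(A)$ is the James-like space of \cite{ALT}, whose definition is recalled in Section \ref{s:prelim}.

\begin{mainthm}
There is a reflexive Banach space $\X$, with a normalized bimonotone basis $(e_\alpha)_{\alpha<\ou}$, which has the following properties.
\begin{enumerate}
\item[(i)] $\X$ contains no unconditional basic sequence.
\item[(ii)] For every subspace $X$ of $\X$ there are a set of ordinals $A_X$ and a linear map $\xi\mapsto D_\xi$ from $J_{T_0}^*(A_X)$ into $\mathcal D(\X)$, with $\|D_\xi\|=\|D_\xi|X\|=\|\xi\|$, such that every $T\in\mathcal L(X,\X)$ has a unique decomposition
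\[
T=D_\xi|X+S,\qquad S\in\mathcal S(X,\X).
\]
Moreover $\|\xi\|\le\|T\|$. Thus $\mathcal L(X,\X)\cong J_{T_0}^*(A_X)\oplus\mathcal S(X,\X)$.
\item[(iii)] If $X$ is spanned by a block sequence of limit length $\gamma\le\ou$, then $A_X$ is order isomorphic to $\Lambda(\gamma)$ and $\mathcal D(X)=\{D_\xi|X:\xi\in J_{T_0}^*(A_X)\}$. Hence $\mathcal D(X)$ is isometric to $J_{T_0}^*(\Lambda(\gamma))$, and each of its members extends to a member of $\mathcal D(\X)$ of the same norm.
\end{enumerate}
\end{mainthm}

In \cite{ALT} the identifications hold up to universal constants; here they are isometric. The original proof rests on a coding built from a $\varrho$-function, on the basic inequality, and on the finite interval representability of $J_{T_0}$. The last two are derived from a theory of tree-analyses, antichains and filtrations, and the basic inequality also needs an auxiliary mixed Tsirelson space. The construction was adapted to complex scalars in \cite{Cu}, and a representability theorem of the same kind is proved for another space in \cite{ADT}.

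We keep the form of the norm and change the argument in three places. First, all the tree-analysis is replaced by one estimate, Lemma \ref{l:basic}, proved by a short induction on a numerical inequality. Second, all the information about operators is drawn from one inequality, Proposition \ref{p:key}. It applies directly to arbitrary subspaces, and it gives both the existence of the diagonal part and its norm. Third, the coding uses an explicit colouring of the finite subsets of $\ou$, so that no $\varrho$-function has to be constructed. The proof also works for the original space of \cite{ALT}; see Remark \ref{r:rho}.

Several ingredients are borrowed. The form of the norming set, the tree-like property, and the idea of attaching a set of ordinals to a subspace and a step function to an operator come from \cite{ALT}. The frame is a mixed Tsirelson space \cite{AD}. Averages, rapidly increasing sequences and dependent sequences, as well as the practice of estimating norms directly from the implicit equation, go back to \cite{Sch,GM}. The existence of a colouring as in Lemma \ref{l:colour} is known. It is recorded, with a reference to \cite[Chapter 3]{To}, by Lopez-Abad and Todorcevic \cite{LoT}, who use such colourings to build long Maurey--Rosenthal sequences. Our Lemma \ref{l:scalar} varies a familiar argument, in which one separates $Ty_k$ from $\R y_k$ and then tests sums of two sequences; see \cite{GM,AH} and, recently, \cite{WZ}.

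The first section fixes notation and the second defines $\X$. The third contains the norm estimates and the proof of reflexivity. The fourth proves the Theorem and deduces the other general properties of the space listed in \cite{ALT}. The proof of Lemma \ref{l:basic} occupies the last section. We do not treat the further constructions of \cite{ALT}, namely its particular examples of subspaces, its special $\varrho$-functions and its unconditional space.

\section{Transfinite bases and James-like spaces}\label{s:prelim}

\subsection{Transfinite bases}
For a set of ordinals $A$, let $c_{00}(A)$ be the space of finitely supported real functions on $A$. Its elements serve both as vectors and as functionals. We write $Ex$ for the restriction of $x$ to a set $E$. The notation $E_1<\dots<E_n$ means that every element of $E_r$ precedes every element of $E_s$ when $r<s$; empty sets are allowed. Vectors are compared through their supports. A \emph{block sequence} is a sequence of successive, nonzero, finitely supported vectors. It is indexed by $\N$ unless we say otherwise.

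The unit vectors $(e_\alpha)_{\alpha<\ou}$ are a \emph{bimonotone basis} of a completion of $c_{00}(\ou)$ if the projection $P_Ex=Ex$ has norm at most one for every interval $E$. Put $P_\alpha=P_{[0,\alpha)}$ and
\[
\|x\|_{(n)}=\sup\Big\{\sum_{r=1}^n\|E_rx\|:E_1<\dots<E_n\text{ intervals}\Big\}.
\]
These norms increase with $n$, and $\|x\|\le\|x\|_{(n)}\le n\|x\|$.

Let $x_1<\dots<x_L$ be nonzero vectors of norm at most one. For an interval $I\subseteq\{1,\dots,L\}$ write $x_I=\sum_{i\in I}x_i$. The restriction of $x_I$ to an interval of ordinals consists of some consecutive terms and of restrictions of at most two further terms. Therefore
\begin{equation}\label{e:split}
\|x_I\|_{(n)}\le\max_{I_1<\dots<I_n}\sum_{r=1}^n\|x_{I_r}\|+2n\le\#I+2n,
\end{equation}
where the $I_r$ are subintervals of $I$.

\subsection{The space $J_{T_0}(A)$}
We use the parameters of \cite{ALT}:
\[
m_1=2,\quad m_{j+1}=m_j^4,\qquad n_1=4,\quad n_{j+1}=(4n_j)^{3\log_2m_{j+1}}.
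\]
For $q\ge2$ put $s_q=2\log_2m_q$ and $B_q=3n_{q-1}^{s_q+1}$. Since $n_q=m_q^6\,n_{q-1}^{3\log_2m_q}$, we have
\begin{equation}\label{e:param}
n_{q-1}(B_q+2)\le n_q/m_q^2 .
\end{equation}

Let $W(A)$ be the smallest set of functions on $A$ that contains $\pm\mathbf 1_I$ for every interval $I$ of $A$, and contains $m_j^{-1}(w_1+\dots+w_n)$ whenever $j$ is even, $n\le n_j$ and $w_1<\dots<w_n$ belong to it. Then $J_{T_0}(A)$ is the completion of $c_{00}(A)$ under
\[
\|a\|_J=\sup\{\langle w,a\rangle:w\in W(A)\}.
\]
This is the Jamesification \cite{BHO} of the space $T_0=T[(m_{2j}^{-1},n_{2j})_j]$. We regard the members of its dual as functions on $A$.

The set $W(A)$ is symmetric and closed under restriction to intervals. Hence, for intervals $I$ and $I_1<\dots<I_{n_j}$ with $j$ even,
\begin{equation}\label{e:J}
\Big|\sum_{\alpha\in I}a(\alpha)\Big|\le\|a\|_J\le\|a\|_{\ell_1},
\qquad
\frac1{m_j}\sum_{r=1}^{n_j}\|I_ra\|_J\le\|a\|_J .
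\end{equation}
If $B\subseteq A$, induction shows that the restrictions to $B$ of the members of $W(A)$ are exactly the members of $W(B)$. So $\|a\|_J$ depends only on the ordered list of nonzero coordinates of $a$. Consequently, for nonempty finite sets $I_1<\dots<I_d$,
\begin{equation}\label{e:convex}
\Big\|\sum_{r=1}^da_r\mathbf 1_{I_r}\Big\|_J\le\big\|(a_r\#I_r)_{r=1}^d\big\|_J .
\end{equation}
Indeed, the vector on the left is the average of the vectors $\sum_r(a_r\#I_r)\mathbf 1_{\{i_r\}}$ over all choices of $i_r\in I_r$, and each of these has the norm on the right. (For convex blocks of spreading sequences in general, see \cite{AMS}.)

\section{Definition of the space $\X$}

\subsection{A colouring of the finite subsets of $\ou$}

\begin{lemma}\label{l:colour}
There is a map $\chi$ from the finite subsets of $\ou$ into a countable set such that, if $\chi(F)=\chi(G)$, then $\#F=\#G$ and $F\cap G$ is an initial segment of both $F$ and $G$.
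\end{lemma}

\begin{proof}
Fix distinct sequences $\tau_\alpha\in\{0,1\}^{\N}$ and injections $\iota_\alpha:\alpha\to\N$, for $\alpha<\ou$. Given $F=\{\alpha_1<\dots<\alpha_n\}$, let $p$ be least such that the initial parts $\tau_{\alpha_i}|p$ are distinct, and put
\[
\chi(F)=\big((\tau_{\alpha_i}|p)_{i\le n},\ (\iota_{\alpha_k}(\alpha_i))_{i<k\le n}\big).
\]
Suppose that $G=\{\beta_1<\dots<\beta_n\}$ has the same colour and that $\alpha_k=\beta_l$. The first component gives $\tau_{\alpha_k}|p=\tau_{\alpha_l}|p$, so $k=l$. The second gives $\iota_{\alpha_k}(\alpha_i)=\iota_{\alpha_k}(\beta_i)$, so $\alpha_i=\beta_i$ for all $i<k$.
\end{proof}

\subsection{The coding and the special sequences}
A \emph{record} is a tuple $R=(F;f_1,j_1,\dots,f_i,j_i)$. Here $f_1<\dots<f_i$ are nonzero rational valued members of $c_{00}(\ou)$, the $j_l$ are positive integers, and $F\subseteq\ou$ is a finite set containing the supports of the $f_l$. The \emph{type} of $R$ consists of $\chi(F)$, the sequence $(j_l)_{l\le i}$ and, for each $l\le i$, the list of values of $f_l$ along the increasing enumeration of $F$. There are countably many types. We can therefore assign to each record an integer
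\[
\sigma(R)>\max\{\#F,j_i\},\qquad\sigma(R)\equiv2\pmod 4,
\]
so that two records receive the same integer exactly when they have the same type.

\begin{definition}
Let $q$ be odd. A sequence $(f_i,j_i)_{i=1}^{n_q}$, where the $f_i$ form a rational valued block sequence, is \emph{$q$-special} if $j_1$ is divisible by $4$, $m_{j_1}>n_q^2$, and there are finite sets $F_i$, called \emph{witnesses}, such that
\[
j_{i+1}=\sigma(F_i;f_1,j_1,\dots,f_i,j_i)\qquad(i<n_q).
\]
\end{definition}

The indices of a special sequence are even and satisfy
\begin{equation}\label{e:growth}
j_i<j_{i+1},\qquad\#\supp(f_1+\dots+f_i)\le\#F_i<j_{i+1}.
\end{equation}

\begin{lemma}[Tree-like property]\label{l:tree}
Let $(f_i,j_i)_i$ and $(g_i,k_i)_i$ be $q$-special, and let $(F_i)_i$ be witnesses for the first sequence. There is $0\le t\le n_q$ such that $k_l=j_i$ if and only if $l=i\le t$. If $t\ge2$, there is also an ordinal $\beta$ such that $F_{t-1}g_i=[0,\beta)f_i$ for all $i<t$.
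\end{lemma}

\begin{proof}
Only the first index of a special sequence is divisible by $4$, and each later index determines the list of its predecessors. This gives the first assertion. Let $t\ge2$, let $F=F_{t-1}$, and let $G$ be the corresponding witness for the second sequence. The two records coded by $j_t=k_t$ have the same type. By Lemma \ref{l:colour}, $F\cap G=F\cap[0,\beta)$ for some $\beta$, and each point of this set has the same position in $F$ as in $G$. So for $i<t$ the functional $g_i$ agrees with $f_i$ on $F\cap G$, and it vanishes on $F\setminus G$.
\end{proof}

\subsection{The norming set}
Let $K$ and $K_j$, $j\ge1$, be the smallest subsets of $c_{00}(\ou)$ satisfying the following conditions.
\begin{enumerate}
\item $K$ contains every $\pm e_\alpha^*$ and every $K_j$, and is closed under rational convex combinations.
\item If $j$ is even, $n\le n_j$ and $f_1<\dots<f_n$ lie in $K$, then $m_j^{-1}\sum_if_i\in K_j$.
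\item If $q$ is odd, $(f_i,j_i)_i$ is $q$-special, $f_i\in K_{j_i}$ for all $i$, and $E$ is an interval, then $\pm m_q^{-1}E\sum_if_i\in K_q$.
\end{enumerate}
By induction these sets are symmetric and closed under restriction to intervals, and their members take rational values in $[-1,1]$. Put
\[
\|x\|=\sup_{f\in K}f(x),\qquad\|x\|_j=\sup_{f\in K_j}f(x),
\]
and let $\X$ be the completion of $(c_{00}(\ou),\|\cdot\|)$. The unit vectors form a normalized bimonotone basis. By minimality, $\|x\|=\max\{\|x\|_\infty,\sup_j\|x\|_j\}$ and
\begin{equation}\label{e:norm}
\|x\|_j\le\frac{\|x\|_{(n_j)}}{m_j}\le\frac{\|x\|_{\ell_1}}{m_j}.
\end{equation}
For even $j$ the first inequality is an equality.

\begin{remark}\label{r:rho}
This remark is not needed for the Theorem. Apart from the conditions on $j_1$ and the evenness of the indices, we use only three facts about the coding: \eqref{e:growth}, Lemma \ref{l:tree}, and the freedom to take as $F_i$ any finite set containing $\supp(f_1+\dots+f_i)$. All three hold for the coding $\sigma_\varrho$ of \cite{ALT}, so the proof applies to the space defined there.

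To see this, recall that $\sigma_\varrho$ depends on a parameter $p=p_i$, which bounds $\varrho$ on the union of the supports and may be chosen arbitrarily large. Put $C(\alpha)=\{\eta\le\alpha:\varrho(\eta,\alpha)\le p\}$. By subadditivity of $\varrho$, we have $C(\eta)=C(\alpha)\cap[0,\eta]$ for $\eta\in C(\alpha)$. The code $j_{i+1}$ determines $p$, the earlier indices, and the values of $f_1,\dots,f_i$ along the finite set $G=C(\max\supp f_i)$. It exceeds $p$, $j_i$ and $\#G$. Call $F\supseteq\supp(f_1+\dots+f_i)$ a witness if $\varrho\le p$ on $F$ and $\#F<j_{i+1}$. Then $H=C(\max F)$ contains $F$ and has $G$ as an initial segment. If $G'$ arises from another sequence with the same code, then $G'\cap H$ is an initial segment of $G'$ and of $H$ with at most $\#G$ elements. It is thus an initial segment of $G$, and Lemma \ref{l:tree} follows as before.
\end{remark}

\section{Basic estimates and reflexivity of $\X$}

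\subsection{Rapidly increasing sequences}

\begin{definition}
A block sequence $(x_i)_{i=1}^L$ in the unit ball of $\X$ is a \emph{rapidly increasing sequence} (RIS) if there are integers $j_1<\dots<j_L$ such that, for every $i$,
\[
\#\supp(x_1+\dots+x_{i-1})\le j_i\qquad\text{and}\qquad\|x_i\|_j\le1/m_j\quad\text{for all }j<j_i .
\]
\end{definition}

For a RIS, every $j$ and every interval $I$, we have
\begin{equation}\label{e:ris}
\|x_I\|_j\le\#I/m_j+2 .
\end{equation}
Indeed, each term with $j_i>j$ contributes at most $1/m_j$. The last of the remaining terms contributes at most $1$. The terms before it have at most $j\le m_j$ nonzero coordinates in total, so by \eqref{e:norm} they contribute at most $1$ together.

The next lemma turns a bound for one seminorm into a bound for the norm. Its proof is given in Section \ref{s:proof} and uses only what precedes its statement.

\begin{lemma}[Basic estimate]\label{l:basic}
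Let $(x_i)_{i=1}^L$ be a RIS, $q\ge2$ and $b\in\R^L$. Suppose that $\|x_I\|_q\le\|Ib\|_J+2$ for every interval $I$. Then, for every interval $I$,
\[
\|x_I\|\le\|Ib\|_J+\#I/m_q^2+B_q .
\]
\end{lemma}

\subsection{Flat sequences and exact vectors}

\begin{definition}
A sequence $(y_k)$ in $\X$ is \emph{$C$-flat} if $\limsup_k\|y_k\|_{(n)}<C$ for every $n$, and \emph{flat} if this holds for some $C$. A vector $x$ is \emph{$q$-exact} if $\|x\|\le1$ and $\|x\|_j\le1/\min\{m_j,m_q\}$ for all $j\ne q$.
\end{definition}

The flat sequences form a vector space. Subsequences and norm null perturbations of a $C$-flat sequence are $C$-flat.

\begin{lemma}\label{l:flat}
Every block sequence has a further normalized block sequence $(w_k)$ with $\|w_k\|_{(k)}\le4$.
\end{lemma}

\begin{proof}
Fix $k$, and let $Y$ be the linear span of a tail of the given sequence. We claim that $Y$ contains a block sequence $(z_i)_{i=1}^{2k}$ with $\max_i\|z_i\|=1$ whose sum $z$ has norm at least $k$. Then $\|z\|_{(k)}\le4k\le4\|z\|$ by \eqref{e:split}, and the lemma follows.

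If the claim fails, induction on $s$ shows that every sum of $(2k)^s$ successive unit vectors of $Y$ has norm at most $k^s$. Take an even $j$ with $n_{j-1}\ge2k$, and let $s=s_j$. Then $(2k)^s\le n_j$, so the sum has norm at least $(2k)^s/m_j=m_jk^s$, a contradiction.
\end{proof}

\begin{lemma}\label{l:exact}
Let $(u_k)$ be a $\frac12$-flat block sequence and let $q\ge2$. There are sets $H\subseteq\N$ of size $n_q$, with arbitrarily large minimum, such that $x=\frac{m_q}{n_q}\sum_{k\in H}u_k$ is $q$-exact.
\end{lemma}

\begin{proof}
For each $j$ we have $\|2u_k\|_{(n_j)}\le1$ for all large $k$. By \eqref{e:norm}, choosing indices and terms alternately, we obtain $H$ such that $(2u_k)_{k\in H}$ is a RIS. By \eqref{e:ris}, Lemma \ref{l:basic} applies to it with all $b_i=1/m_q$, for which $\|Ib\|_J=\#I/m_q$. Together with \eqref{e:split} and \eqref{e:param}, this gives
\[
\|x\|_{(n_{q-1})}\le\frac{m_q}{2n_q}\Big(\frac{n_q}{m_q}+\frac{n_q}{m_q^2}+n_{q-1}(B_q+2)\Big)\le1 .
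\]
Hence $\|x\|\le1$ and $\|x\|_j\le1/m_j$ for $j<q$. For $j>q$, \eqref{e:ris} gives $\|x\|_j\le m_q/(2m_j)+m_q/n_q\le1/m_q$.
\end{proof}

\begin{proposition}\label{p:refl}
$\X$ is reflexive, and $K$ is norm dense in the unit ball of $\X^*$.
\end{proposition}

\begin{proof}
We first show that bounded block sequences are weakly null. Otherwise some $g\in\X^*$ is at least $\delta>0$ on all terms of a block sequence bounded by $1/3$. Form successive averages $u_k$, where $u_k$ involves $k$ terms. By \eqref{e:split}, $(u_k)$ is $\frac12$-flat. Evaluating $g$ at the vector of Lemma \ref{l:exact} gives $\|g\|\ge\delta m_q$ for all $q$, which is absurd.

We use James' criterion in the following form \cite{Sa}: a space with a shrinking and boundedly complete Schauder decomposition into reflexive spaces is reflexive. Let $0=\gamma_0<\gamma_1<\cdots$ have supremum $\gamma<\ou$. The spaces $P_{[\gamma_n,\gamma_{n+1})}\X$ form a decomposition of $P_\gamma\X$, which is shrinking by the first paragraph. It is boundedly complete because $\|x\|\ge\|x\|_{(n_j)}/m_j$ for even $j$, and $n_j/m_j\to\infty$. By transfinite induction, $P_\gamma\X$ is reflexive for every $\gamma<\ou$. Every sequence in $\X$ lies in one of these spaces, so $\X$ is reflexive by the Eberlein--\v Smulian theorem.

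Finally, the norm closure of $K$ is convex and norming. By reflexivity and the Hahn--Banach theorem it is the dual ball.
\end{proof}

\subsection{Dependent sequences}

\begin{lemma}\label{l:dep}
Let $q\ge3$ be odd and $L=n_q$. Let $(f_i,j_i)_{i=1}^L$ be $q$-special, with witnesses $F_i$ and with $f_i\in K_{j_i}$. Let $(x_i)_{i=1}^L$ be a block sequence such that each $x_i$ is $j_i$-exact and $\supp(x_1+\dots+x_i)\subseteq F_i$ for $i<L$. Then
\[
m_q\Big\|\sum_{i=1}^Lx_i\Big\|\le\big\|(f_i(x_i))_{i=1}^L\big\|_J+\frac{2L}{m_q}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:growth}, $(x_i)$ is a RIS. Put $b_i=f_i(x_i)/m_q$. Since $B_q\le L/m_q^2$, it suffices to check the hypothesis of Lemma \ref{l:basic}.

Let $g=\pm m_q^{-1}E\sum_lg_l\in K_q$ come from the special sequence $(g_l,k_l)_l$, and take $t$ and $\beta$ from Lemma \ref{l:tree}. Consider the numbers $(Eg_l)(x_i)$ with $i\in I$. If $k_l\ne j_i$, exactness bounds such a number by $L^{-2}$ in modulus. These pairs therefore contribute at most $1$ in total. The pair $l=i=t$ contributes at most $1$. There remain the pairs $l=i<t$, for which
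\[
(Eg_i)(x_i)=(E'f_i)(x_i),\qquad E'=E\cap[0,\beta).
\]
Those $i\in I$ with $i<t$ and $\supp f_i\subseteq E'$ form an interval $I'$. For all but at most two of the other $i\in I$ with $i<t$, we have $E'f_i=0$. Thus
\[
|g(x_I)|\le\Big|\sum_{i\in I'}b_i\Big|+\frac4{m_q}\le\|Ib\|_J+2 .\qedhere
\]
\end{proof}

\section{The operator spaces}

Throughout this section $X$ is a subspace of $\X$.

\subsection{Located sequences}

\begin{definition}
Let $\lambda>0$ be a countable limit ordinal. A bounded sequence $(y_k)$ in $\X$ or in $\X^*$ is \emph{located at $\lambda$} if $\|y_k-P_{[\alpha,\lambda)}y_k\|\to0$ for every $\alpha<\lambda$. Let $\Gamma_X$ be the set of all $\lambda$ at which some normalized sequence of $X$ is located.
\end{definition}

Finitely supported elements are dense in $\X$ and in $\X^*$. The following facts are therefore immediate.
\begin{enumerate}
\item[(L1)] Located sequences are weakly null. If $(y_k)\subseteq\X$ and $(g_k)\subseteq\X^*$ are located at different ordinals, then $g_k(y_k)\to0$.
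\item[(L2)] Let $\alpha<\lambda$. A sequence located at $\lambda$ has a subsequence which is approximated, with errors tending to zero as fast as we please, by a block sequence supported in $[\alpha,\lambda)$ and located at $\lambda$. For a sequence in the dual ball, the blocks can be taken in $K$.
\end{enumerate}
In (L2), a block that would vanish is replaced by a small rational multiple of a unit vector of the basis.

\begin{lemma}\label{l:test}
If $\lambda\in\Gamma_X$, there are a normalized $5$-flat sequence $(v_k)$ in $X$ and a sequence $(h_k)$ in $\X^*$, both located at $\lambda$, such that $h_k(v_k)\to1$.
\end{lemma}

\begin{proof}
By (L2) there are vectors $y_l\in X$ and a normalized block sequence $(u_l)$, located at $\lambda$, with $\sum_l\|y_l-u_l\|<\infty$. Let $w_k=\sum_la_{kl}u_l$ be given by Lemma \ref{l:flat}. Bimonotonicity gives $|a_{kl}|\le1$, so $\|\sum_la_{kl}y_l-w_k\|\to0$. For large $k$, let $v_k$ be the normalization of $\sum_la_{kl}y_l$. Let $h_k$ be a norming functional of $w_k$, restricted to the smallest interval containing $\supp w_k$.
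\end{proof}

\subsection{An inequality for operators}

\begin{proposition}\label{p:key}
Let $T\in\mathcal L(X,\X)$, $\lambda_1<\dots<\lambda_d$ and $\mu_1<\dots<\mu_d$. For $r\le d$, let $(y^r_p)_p$ be a flat sequence in $X$ located at $\lambda_r$, and let $(g^r_p)_p$ be a sequence in $\X^*$ located at $\mu_r$. Suppose that $g^r_p(y^r_p)\to a_r$ and $g^r_p(Ty^r_p)\to c_r$ as $p\to\infty$. Then
\[
\Big|\sum_{r=1}^dc_r\Big|\le\|T\|\,\big\|(a_r)_{r=1}^d\big\|_J .
\]
\end{proposition}

\begin{proof}
Multiply all the vectors by one positive constant and all the functionals by another, so that each $(y^r_p)_p$ is $\frac12$-flat and $\|g^r_p\|\le1$. Put $\lambda_0=\mu_0=0$ and $M_r=\{k\in\N:k\equiv r\bmod d\}$.

For $k=1,2,\dots$ in turn, with $k\in M_r$, take $p$ very large, set $y_k=y^r_p$, and approximate $y^r_p$ by $u_k\in c_{00}(\ou)$ and $g^r_p$ by $g_k\in K$. By (L1) and (L2) we can arrange the following.
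\begin{enumerate}
\item[(a)] $(u_k)_{k\in M_r}$ is a $\frac12$-flat block sequence supported in $[\lambda_{r-1},\lambda_r)$, and $(g_k)_{k\in M_r}$ is a block sequence supported in $[\mu_{r-1},\mu_r)$.
\item[(b)] For $k\in M_r$, the numbers $\|y_k-u_k\|$, $|g_k(u_k)-a_r|$ and $|g_k(Ty_k)-c_r|$ are at most $2^{-k}$.
\item[(c)] For $k\ne l$, the numbers $|g_k(u_l)|$ and $|g_k(Ty_l)|$ are at most $2^{-k-l}$.
\end{enumerate}

Let $q$ be large and odd, and let $L=n_q$. Cut $\{1,\dots,L\}$ into intervals $I_1<\dots<I_d$ whose sizes differ by at most one. Choose $j_1$ divisible by $4$ with $m_{j_1}>L^2$, and continue recursively. Suppose that $j_i$ is known and $i\in I_r$. Put
\[
x_i=\frac{m_{j_i}}{n_{j_i}}\sum_{k\in H_i}u_k,\qquad
f_i=\frac1{m_{j_i}}\sum_{k\in H_i}g_k\in K_{j_i},
\]
where $H_i\subseteq M_r$ has size $n_{j_i}$, lies above $H_1,\dots,H_{i-1}$, and is chosen by Lemma \ref{l:exact} so that $x_i$ is $j_i$-exact. Let $F_i$ be the union of the supports of all $x_l$ and $f_l$ with $l\le i$, and let $j_{i+1}=\sigma(F_i;f_1,j_1,\dots,f_i,j_i)$. By (a), both $(x_i)$ and $(f_i)$ are block sequences, so Lemma \ref{l:dep} applies to them.

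Let $x=\sum_ix_i$ and $f=\sum_if_i$. Then $f/m_q\in K_q$, so $\|f\|\le m_q$. Let $y\in X$ be obtained from $x$ by replacing each $u_k$ with $y_k$. All the coefficients used lie in $[0,1]$, so (b) and (c) give
\[
\|x-y\|\le1,\qquad
\sum_r\sum_{i\in I_r}|f_i(x_i)-a_r|\le2,\qquad
\Big|f(Ty)-\sum_rc_r\#I_r\Big|\le2 .
\]
By Lemma \ref{l:dep}, \eqref{e:J} and \eqref{e:convex},
\begin{align*}
\Big|\sum_rc_r\#I_r\Big|&\le2+m_q\|T\|(\|x\|+1)\\
&\le2+\|T\|\Big(\big\|(a_r\#I_r)_{r=1}^d\big\|_J+2+\frac{2L}{m_q}+m_q\Big).
\end{align*}
Multiply by $d/L$ and let $q\to\infty$.
\end{proof}

\subsection{The step function of an operator}

\begin{lemma}\label{l:scalar}
Let $T\in\mathcal L(X,\X)$ and $\lambda\in\Gamma_X$. There is a unique scalar $\xi_T(\lambda)$ such that $Ty_k-\xi_T(\lambda)y_k\to0$ for every flat sequence $(y_k)$ in $X$ located at $\lambda$.
\end{lemma}

\begin{proof}
Take $(v_k)$ and $(h_k)$ from Lemma \ref{l:test}; their existence gives uniqueness. Passing to a subsequence, assume that $h_k(Tv_k)\to t$. Put $Sx=Tx-tx$, so that $h_k(Sv_k)\to0$.

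Suppose that $Sy_k\not\to0$ for some flat $(y_k)$ in $X$ located at $\lambda$. Let $\mu$ be the least ordinal with $P_\mu Sy_k\not\to0$. It is countable, and it is a limit because $(Sy_k)$ is weakly null. After passing to a subsequence, there are $\alpha_k\uparrow\mu$ with $\inf_k\|P_{[\alpha_k,\mu)}Sy_k\|>0$. Norm these vectors by functionals $g_k$ of norm one supported in $[\alpha_k,\mu)$. Then $(g_k)$ is located at $\mu$, and along a further subsequence
\[
g_k(Sy_k)\to\delta>0,\qquad g_k(y_k)\to a .
\]
Proposition \ref{p:key} with $d=1$ shows that $a\ne0$. Hence $\mu=\lambda$ by (L1).

Replace $(v_k,h_k)$ by a subsequence so sparse that $g_k(v_k)$, $g_k(Sv_k)$, $h_k(y_k)$ and $h_k(Sy_k)$ all tend to zero. Then
\[
(g_k+h_k)(y_k-av_k)\to0,\qquad(g_k+h_k)\big(S(y_k-av_k)\big)\to\delta .
\]
This contradicts Proposition \ref{p:key} with $d=1$.
\end{proof}

The function $\xi_T$ depends linearly on $T$. If $Y$ is a subspace of $X$, then $\Gamma_Y\subseteq\Gamma_X$ and $\xi_{T|Y}=\xi_T|\Gamma_Y$.

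\begin{proposition}\label{p:gamma}
Let $T\in\mathcal L(X,\X)$.
\begin{enumerate}
\item[(a)] $\Gamma_X$ is nonempty.
\item[(b)] $\Gamma_X$ is closed in $\ou$, and $\xi_T$ is continuous on it.
\item[(c)] $T$ is strictly singular if and only if $\xi_T=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\lambda$ be least such that $P_\lambda|X$ is not strictly singular. It is countable, since a separable subspace of $X$ has countable support. It is a limit, since finite rank perturbations preserve strict singularity. Choose a subspace $Z$ of $X$ on which $P_\lambda$ is an isomorphism, and put $Y=P_\lambda Z$ and $U=(P_\lambda|Z)^{-1}:Y\to X$.

For $\alpha<\lambda$ the operator $P_\alpha|Y=P_\alpha U$ is strictly singular. So, given $\alpha_k\uparrow\lambda$, there are unit vectors $y_k\in Y$ with $\|P_{\alpha_k}y_k\|\le1/k$. Thus $\lambda\in\Gamma_Y$. Take $(v_k)$ in $Y$ as in Lemma \ref{l:test}. Then $Uv_k-\xi_U(\lambda)v_k\to0$, and applying $P_\lambda$ shows that $\xi_U(\lambda)=1$. Hence the sequence $(Uv_k/\|Uv_k\|)$ of $X$ is located at $\lambda$.

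(b) Let $\lambda_0<\lambda_1<\cdots$ in $\Gamma_X$ have supremum $\lambda$. By Lemmas \ref{l:test} and \ref{l:scalar} there are unit vectors $y_k\in X$ with
\[
\|y_k\|_{(k)}<5,\qquad\|y_k-P_{[\lambda_{k-1},\lambda_k)}y_k\|<\frac1k,\qquad\|Ty_k-\xi_T(\lambda_k)y_k\|<\frac1k .
\]
This sequence is flat and located at $\lambda$. So $\lambda\in\Gamma_X$ and $\xi_T(\lambda_k)\to\xi_T(\lambda)$.

(c) If $\xi_T=0$, then by (a) and Lemma \ref{l:test} every subspace of $X$ contains unit vectors $v_k$ with $Tv_k\to0$. Conversely, suppose that $t=\xi_T(\lambda)\ne0$. The sequence of Lemma \ref{l:test} has a basic subsequence with $\sum_k\|Tv_k-tv_k\|<\infty$. On the closed span of a sufficiently remote tail we have $\|Tx-tx\|\le|t|\,\|x\|/2$, so $T$ is an isomorphism there.
\end{proof}

\subsection{Proof of the Theorem}
Reflexivity was shown in Proposition \ref{p:refl}.

(i) Suppose that a subspace $X$ has an unconditional basis. Take $\lambda\in\Gamma_X$ and $(v_k)$ as in Lemma \ref{l:test}. This sequence is normalized and weakly null. By the Bessaga--Pe\l czy\'nski selection principle, we may assume that it is equivalent to a block sequence of the unconditional basis, and so is unconditional. Then $v_k\mapsto(-1)^kv_k$ defines a bounded operator on its closed span, contrary to Lemma \ref{l:scalar}.

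(ii) For $\lambda\in\Gamma_X$ put $\lambda^-=\sup(\Gamma_X\cap\lambda)$, where $\sup\emptyset=0$. Let
\[
A=A_X=\{\lambda\in\Gamma_X:\lambda^-<\lambda\},\qquad E_\lambda=[\lambda^-,\lambda)\quad(\lambda\in A).
\]
The set $A$ consists of the isolated points of $\Gamma_X$ and is dense in $\Gamma_X$. The intervals $E_\lambda$ partition $[0,\sup\Gamma_X)$. For $\xi\in J_{T_0}^*(A)$ and $x\in c_{00}(\ou)$ define
\[
D_\xi x=\sum_{\lambda\in A}\xi(\lambda)E_\lambda x .
\]
Let $f\in K$. By induction on $w\in W(A)$, the functional $\sum_\lambda w(\lambda)E_\lambda f$ belongs to $K$. Indeed, for $w=\pm\mathbf 1_I$ it is the restriction of $\pm f$ to an interval, and the inductive step is condition (2) in the definition of $K$. Therefore $\|(f(E_\lambda x))_{\lambda\in A}\|_J\le\|x\|$, and so $f(D_\xi x)\le\|\xi\|\,\|x\|$. The endpoints of the $E_\lambda$ are limit ordinals or $0$. Hence
\begin{equation}\label{e:upper}
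D_\xi\in\mathcal D(\X),\qquad\|D_\xi\|\le\|\xi\| .
\end{equation}

Now let $T\in\mathcal L(X,\X)$, let $\lambda_1<\dots<\lambda_d$ lie in $A$, and let $a\in\R^d$. Take sequences $(v^r_k)_k$ and $(h^r_k)_k$ at $\lambda_r$ as in Lemma \ref{l:test}. Proposition \ref{p:key}, applied to $(a_rv^r_k)_k$ and $(h^r_k)_k$, gives $|\sum_ra_r\xi_T(\lambda_r)|\le\|T\|\,\|a\|_J$. That is,
\begin{equation}\label{e:lower}
\xi_T|A\in J_{T_0}^*(A),\qquad\big\|\xi_T|A\big\|\le\|T\| .
\end{equation}

A sequence $(y_k)$ located at $\lambda\in A$ satisfies $y_k-E_\lambda y_k\to0$. So the step function of $D_\xi|X$ equals $\xi$ on $A$, and \eqref{e:upper} and \eqref{e:lower} give $\|\xi\|\le\|D_\xi|X\|\le\|D_\xi\|\le\|\xi\|$. By Proposition \ref{p:gamma} and the density of $A$, the operator $T-D_\xi|X$ is strictly singular if and only if $\xi=\xi_T|A$. This proves (ii).

(iii) Let $X$ be spanned by $(x_\alpha)_{\alpha<\gamma}$. Put $\varphi(0)=0$ and, for countable limit ordinals $0<\delta\le\gamma$, put $\varphi(\delta)=\sup_{\alpha<\delta}\max\supp x_\alpha$. The map $\varphi$ is strictly increasing and continuous.

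If $\alpha_k\uparrow\delta$, the normalized vectors $x_{\alpha_k}$ are located at $\varphi(\delta)$. Conversely, if $\lambda\in\Gamma_X$, then the union of the supports of the $x_\alpha$ is cofinal in $\lambda$. These supports are finite and successive, so $\lambda=\varphi(\delta)$ for some $\delta$. It follows that
\[
A_X=\{\varphi(\delta+\omega):\delta\in\Lambda(\gamma)\},\qquad E_{\varphi(\delta+\omega)}=[\varphi(\delta),\varphi(\delta+\omega)).
\]
The last interval contains the supports of all $x_{\delta+n}$, $n<\omega$. Hence every $D_\xi|X$ is step diagonal. Conversely, $D\in\mathcal D(X)$ acts as a scalar on the closed span of $(x_{\delta+n})_n$, and this scalar must be $\xi_D(\varphi(\delta+\omega))$. So $D=D_\xi|X$ for $\xi=\xi_D|A_X$. \qed

\subsection{Further properties of $\X$}
The following results of \cite{ALT} now follow quickly.

\begin{corollary}
\begin{enumerate}
\item[(a)] $S\in\mathcal L(\X)$ is strictly singular exactly when $(\|Se_\alpha\|)_\alpha\in c_0(\ou)$.
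\item[(b)] Every $T\in\mathcal L(\X)$ is a multiple of the identity plus an operator with separable range.
\item[(c)] Subspaces $X,Y$ with $\Gamma_X\cap\Gamma_Y=\emptyset$ are totally incomparable. If $\Gamma_X\cap\Gamma_Y\ne\emptyset$, their unit spheres are at distance zero. The first case includes the spans of disjoint infinite intervals of the basis. The second includes any two nonseparable subspaces, and any two subspaces of the closed span of a block sequence of length $\omega$.
\item[(d)] $\X$ is arbitrarily distortable.
\item[(e)] If $X$ is as in part (iii) of the Theorem, every semi-Fredholm operator on $X$ has index zero. So $X$ is isomorphic to no proper subspace and to no proper quotient of itself.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\alpha_k\uparrow\lambda$, then $(e_{\alpha_k})$ is flat and located at $\lambda$, so $\|Se_{\alpha_k}\|\to|\xi_S(\lambda)|$. Apply Proposition \ref{p:gamma}(c).

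(b) A continuous real function on a closed unbounded subset of $\ou$ is eventually constant. So the diagonal part of $T$ is a scalar on all but countably many $e_\alpha$. By (a), the strictly singular part vanishes on all but countably many $e_\alpha$.

(c) Suppose that $T$ embeds a subspace $Z$ of $X$ into $Y$, and let $\lambda\in\Gamma_Z$. Lemmas \ref{l:test} and \ref{l:scalar} give $\xi_T(\lambda)\ne0$ and hence $\lambda\in\Gamma_Y$. Next, suppose that the spheres are at positive distance. Then $X\oplus Y$ is closed, and its projection onto $X$ has step function $1$ on $\Gamma_X$ and $0$ on $\Gamma_Y$. So these sets are disjoint.

If $X$ is nonseparable and $\alpha<\ou$, the kernel of $P_\alpha|X$ is infinite dimensional, for otherwise $X^*$ would be separable by reflexivity. Applying Proposition \ref{p:gamma}(a) to these kernels shows that $\Gamma_X$ is unbounded. Any two closed unbounded subsets of $\ou$ meet. The other two examples follow from the description of $\Gamma_X$ in the proof of (iii).

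(d) For even $j$, $\|\cdot\|_j$ is an equivalent norm. By Proposition \ref{p:gamma}(a) and (L2), it suffices to consider the span of a block sequence. The unit vectors $w_k$ of Lemma \ref{l:flat} satisfy $\|w_k\|_j\le4/m_j$ for large $k$. The $j$-exact vector $x$ built from $(w_k/10)$ in Lemma \ref{l:exact} satisfies $\|x\|\le1$ and $\|x\|_j\ge1/10$.

(e) We use the standard Fredholm theory of \cite[Section 2.c]{LT}. Write $T\in\mathcal L(X)$ as $D+S$. By Proposition \ref{p:gamma}(b) and the fact used in (b), the range of $\xi_T$ is countable and compact. Let $t$ be at distance $\varepsilon>0$ from it. Then $D-t\,\Id$ is injective and has dense range. It has norm at least $\varepsilon$ on every subspace, by Proposition \ref{p:gamma}(a), so its range is closed. Thus it is invertible, and $T-t\,\Id$ is Fredholm of index zero. Such $t$ accumulate at $0$, and the index is locally constant on the semi-Fredholm operators.
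\end{proof}

\section{The proof of the basic estimate}\label{s:proof}

Let $(x_i)$, $q$ and $b$ be as in Lemma \ref{l:basic}, and put $N=n_{q-1}$. We prove by induction on $s=0,\dots,s_q$ that
\begin{equation}\label{e:ind}
\|x_I\|\le\|Ib\|_J+2^{-s}\#I+3N^{s+1}\qquad\text{for every interval }I.
\end{equation}
The case $s=s_q$ is the lemma, and the case $s=0$ is the triangle inequality.

Let $1\le s\le s_q$, so that $2^{-s}\ge m_q^{-2}$, and fix $I$. If $\|x_I\|=\|x_I\|_\infty$, then $\|x_I\|\le1$ and we are done. Otherwise $\|x_I\|=\|x_I\|_j$ for some $j$, since $\|x_I\|_j\to0$ by \eqref{e:norm}.

\medskip\noindent\emph{Case 1: $j\ge q$.} For $j=q$, \eqref{e:ind} follows from the hypothesis of the lemma. For $j>q$ it follows from \eqref{e:ris}.

\medskip\noindent\emph{Case 2: $j<q$ and $j$ is even.} By \eqref{e:norm} and \eqref{e:split}, there are subintervals $I_1<\dots<I_{n_j}$ of $I$ with $\|x_I\|\le m_j^{-1}(\sum_r\|x_{I_r}\|+2N)$. The inductive hypothesis and \eqref{e:J} give
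\begin{align*}
\|x_I\|&\le\frac1{m_j}\sum_r\|I_rb\|_J+\frac12\big(2^{-s+1}\#I+3N^{s+1}+2N\big)\\
&\le\|Ib\|_J+2^{-s}\#I+3N^{s+1}.
\end{align*}

\medskip\noindent\emph{Case 3: $j<q$ and $j$ is odd.} Let $g=\pm m_j^{-1}E\sum_lg_l\in K_j$ come from the special sequence $(g_l,k_l)_l$, which has at most $N$ terms. The $k_l$ are distinct, so \eqref{e:ris} gives
\[
\sum_{l:\,k_l>q}|(Eg_l)(x_I)|\le\#I\sum_{k>q}\frac1{m_k}+2N\le\frac{\#I}{m_q^2}+2N .
\]
The last term with $k_l\le q$, if there is one, contributes at most $\|x_I\|$. By \eqref{e:growth}, the terms before it have at most $q\le N$ nonzero coordinates in total, so they contribute at most $N$. Taking the supremum over $g$, we obtain
\[
\|x_I\|\le\frac12\Big(\|x_I\|+\frac{\#I}{m_q^2}+3N\Big).
\]
Hence $\|x_I\|\le\#I/m_q^2+3N$, which implies \eqref{e:ind}. \qed

\end{document}
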